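\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\Qbar{\overline{\mathbf Q}}
\def\J{\mathcal J}
\def\CM{\mathcal C}
\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\LL{\mathcal L}
\def\eps{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\title{$S$-unit differences of $j$-invariants in an isogeny class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Answering a question of Masser, Habegger~\cite{Hab} proved that only finitely
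many singular moduli are algebraic units. It is now known that no singular
modulus is a unit~\cite{BHK}, nor is any difference of two of them~\cite{Li}.
For a finite set of primes $S$, Herrero, Menares and
Rivera-Letelier~\cite{HMR} showed that a fixed singular modulus differs by an
$S$-unit from only finitely many others. The same questions may be asked about
the set $\J$ of $j$-invariants in the $\Qbar$-isogeny class of an elliptic
curve without complex multiplication. Here Schmid~\cite{Sch} proved that a fixed
singular modulus differs by a unit from only finitely many elements of $\J$.

In these last two theorems one term of the difference is fixed, and has complex
multiplication. We let both terms move. We shall prove that \emph{there are only
finitely many pairs $x,y\in\J$ for which $x-y$ is an $S$-unit}, and that the
same is true when $x$ runs over $\J$ and $y$ runs over all singular moduli
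(Theorem~\ref{thm:main}). More precisely, each fixed place accounts for a
vanishing proportion of the height of such a pair (Theorem~\ref{thm:local}).
For an arbitrary fixed algebraic number $\alpha$ we fall short of finiteness.
We show instead that the $x\in\J$ of isogeny degree at most $X$ for which
$x-\alpha$ is an $S$-unit form $O(\log^*X)$ Galois orbits, where $\log^*$ is the
iterated logarithm (Theorem~\ref{thm:alpha}).

The outline is Habegger's. The height of $(x,y)$ is large, so if $x-y$ is an
$S$-unit then the conjugates of $x$ and $y$ are close on average at one of
finitely many places. One must show that they are never very close, and seldom
close at all. For the first task we bound the power of $p$ modulo which an
elliptic curve can acquire an extra endomorphism. This is an estimate of the
kind conjectured in~\cite[Conjecture~1.3]{HMR}, but with a power of a logarithm
in place of a logarithm. For the second task, earlier results are due to
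Charles~\cite{Ch}, to~\cite{HMR}, and at infinite places to~\cite{Sch}. We need
estimates that save a power and are uniform in both curves. There is also a
difficulty peculiar to two moving points of $\J$. They may be joined by an
isogeny of small degree, in which case their conjugates do not vary
independently. We treat such pairs by producing a nearby singular modulus of
small discriminant.

\section{Preliminary Remarks and Notation}

\subsection{A criterion for finiteness}

Let $E$ be an elliptic curve without complex multiplication over a number field
$K$. Let $\J$ be the set of $j$-invariants of curves isogenous to $E$ over
$\Qbar$, and let $\CM$ be the set of singular moduli. Each $x\in\J$ equals
$j(E/H_x)$ for a unique finite cyclic subgroup $H_x$, and we put $N(x)=\#H_x$.
For $x\in\CM$ we let $-N(x)$ be the discriminant of the corresponding order.
Only finitely many $x$ have a given value of $N(x)$. When a pair $(x,y)$ is
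under discussion we write
$$X=\max\{N(x),N(y)\}.$$
An $S$-unit is a non-zero algebraic number that is a unit at every prime not
above $S$.

For each place $v$ of $K$ fix a $K$-embedding $\Qbar\subset\overline K_v$, and
let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. For
$x,y\in\overline K_v$ put
$$\lambda_v(x,y)=\log\frac{\max\{1,|x|_v,|y|_v\}}{|x-y|_v}\ \ge\ -\log 2 .$$
For distinct $x,y\in\Qbar$, let $\Lambda_v(x,y)$ be the average of $\lambda_v$
over the $\Gal(\Qbar/K)$-conjugates of the pair $(x,y)$. If $h$ is the
logarithmic Weil height, the product formula gives
\begin{equation}\label{eq:product}
\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\,\Lambda_v(x,y)=h(1:x:y)\ge\max\{h(x),h(y)\}.
\end{equation}
Unless we say otherwise, constants may depend on $E$, $K$, $v$ and $\eps$.

There is a $c>0$ such that
\begin{equation}\label{eq:height}
h(x)\ge c\log N(x)-O(1)\qquad(x\in\J\cup\CM).
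\end{equation}
For $\CM$ this is deduced in~\cite{Hab} from results of Colmez and
Nakkajima--Taguchi. For $\J$, Szpiro and Ullmo~\cite{SU} show that the Faltings
height of $E/H_x$ is at least $\frac12\log N(x)-O(\log\log 3N(x))$, while this
height is at most $h(x)/12+O(1)$ by~\cite{Sil}.

\begin{lemma}[Criterion for finiteness]\label{lem:crit}
Fix a finite set of primes $S$ and a number $\alpha\in K$, and put $N(\alpha)=1$
if $\alpha\notin\J\cup\CM$. There are a finite set of places $\Sigma$ and a
constant $c>0$ with the following property. If $x\in\J$ and
$y\in\J\cup\CM\cup\{\alpha\}$ differ by an $S$-unit and $X$ is sufficiently
large, then $\Lambda_v(x,y)\ge c\log X$ for some $v\in\Sigma$.
\end{lemma}

\begin{Proof}
Let $\Sigma$ consist of the infinite places, the places above $S$, and those at
which $j(E)$ or $\alpha$ is not integral. Elements of $\J\cup\CM$ are integral
over $\Z[j(E)]$, so $\Lambda_v(x,y)=0$ for $v\notin\Sigma$. Now combine
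(\ref{eq:product}) and (\ref{eq:height}).
\end{Proof}

\subsection{Nearby elliptic curves}

Let $\F$ be the closed standard fundamental domain in the upper half plane. If
$v$ lies above $p$, let $\OO$ be the valuation ring of $\overline K_v$. A curve
with $j$-invariant in $\OO$ is identified with its smooth model over $\OO$, and
``modulo $p^n$'' refers to $\OO/p^n$.

\begin{lemma}\label{lem:near}
There is a $t_0$, depending only on $v$, such that the following holds whenever
$x,y\in\overline K_v$ and $\lambda_v(x,y)\ge t\ge t_0$.
\begin{enumerate}
\item If $v$ is infinite and $y=j(\tau_2)$ with $\tau_2\in\F$, then
$x=j(\tau_1)$ with $|\tau_1-\tau_2|\le e^{-t/4}\le 1/4$.
\item If $v\mid p$ and one of $x,y$ is not in $\OO$, then neither is, and their
Tate parameters satisfy $q_x/q_y\equiv1 \bmod p^2$.
\item If $v\mid p$ and $x,y\in\OO$, then the corresponding curves are isomorphic
modulo $p^n$, where $n=\lfloor t/(12\log p)\rfloor\ge2$.
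\end{enumerate}
\end{lemma}

\begin{Proof}
For $t\ge1$ we have $|x-y|_v\le2e^{-t}\max\{1,|y|_v\}$. For bounded $y$, the
first claim follows by compactness, since $j$ has local degree at most $3$. For
large $y$ it holds because $q=e^{2\pi i\tau}$ is an analytic function of $1/j$
with a simple zero. The second claim holds because $q\mapsto1/j(q)$ is an
isometry of the open unit disc.

For the third claim and odd $p$, use the Legendre curves
$V^2=U(U-1)(U-\mu)$, where $\mu$ is a root of
$$f_x(\mu)=256(\mu^2-\mu+1)^3-x\mu^2(\mu-1)^2 .$$
For $p=2$ use $V^2+\mu UV+V=U^3$ and
$f_x(\mu)=\mu^3(\mu^3-24)^3-x(\mu^3-27)$. In both cases $f_x$ has unit leading
coefficient, and its roots give smooth models with invariant $x$. If $\mu$ is
such a root then $|f_y(\mu)|_v\le e^{-t}$, so $f_y$ has a root within
$e^{-t/12}$ of $\mu$.
\end{Proof}

Tate parameters of isogenous curves are multiplicatively dependent. If their
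ratio is $1$ modulo $p^2$, it is therefore a root of unity, and hence equal to
$1$. So the second case never occurs for two distinct isogenous curves.

We shall use two standard facts about elliptic curves over $\OO$. First,
homomorphisms modulo $p^n$ inject into homomorphisms of the special fibres. They
thus form a lattice of rank at most $4$, on which the degree is a positive
definite quadratic form. Second,
\begin{equation}\label{eq:torsion}
\text{a torsion point over $\OO$ which is zero modulo $p^2$ is zero.}
\end{equation}

\begin{lemma}\label{lem:nonscalar}
Let $\theta:A\to A'$ be a cyclic isogeny of degree $m>1$ over $\OO$, and let
$\iota:A'\to A$ be an isomorphism modulo $p^n$, with $n\ge2$. Then
$\iota\theta\notin\Z$.
\end{lemma}

\begin{Proof}
If $\iota\theta=k\in\Z$ then $k^2=m>1$, and $\theta$ kills $A[k]$ by
(\ref{eq:torsion}). But $A[k]$ is not cyclic.
\end{Proof}

\begin{lemma}\label{lem:lift}
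Let $A$ be an elliptic curve over $\OO$. Let $u\notin\Z$ be an endomorphism of
$A$ modulo $p^n$, with $n\ge2$, and put $\Delta=(\mathrm{tr}\,u)^2-4\deg u<0$.
\begin{enumerate}
\item The lifts of $(A \bmod p^n,\,u)$ to $\OO$ have at most two
$j$-invariants.
\item If $n'=n-\ord_p\Delta\ge2$, there is a $z\in\CM$ with $N(z)\le|\Delta|$
and $z\equiv j(A)\bmod p^{n'}$.
\end{enumerate}
\end{lemma}

\begin{Proof}
Work over the integers of a large finite extension of $K_v$. Let $\omega,\omega'$
be a basis of $H^1_{\rm dR}(A)$, with $\omega$ an invariant differential. The
theorems of Serre--Tate and Grothendieck--Messing~\cite{Mes} say the following.
The endomorphism $u$ acts on $H^1_{\rm dR}(A)$, with its usual characteristic
polynomial. For $2\le k\le n$, lifts of $A\bmod p^k$ correspond to lines
$\langle\omega+Z\omega'\rangle$ with $Z\equiv0\bmod p^k$, and $u$ lifts exactly
when it preserves the line.

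Write $u\omega=a\omega+c\omega'$ and $u\omega'=b\omega+d\omega'$, so that
$c\equiv0\bmod p^n$. The line is preserved when
$$bZ^2+(a-d)Z-c=0 .$$
Since $(a-d)^2+4bc=\Delta\ne0$, there are at most two solutions. If $n'\ge2$
then $\ord_p(a-d)=\frac12\ord_p\Delta$, and the Newton polygon gives a solution
with $\ord_pZ\ge n-\frac12\ord_p\Delta\ge n'$. Take $k=n'$.
\end{Proof}

\section{The distance between two $j$-invariants}

\subsection{Endomorphisms modulo $p^n$}

Suppose that $v\mid p$ and $j(E)\in\OO$, and let $\psi\notin\Z$ be an
endomorphism of $E$ modulo $p^n$, with $n\ge2$. We wish to bound $n$ in terms of
$\deg\psi$. For this purpose we may enlarge $K$. We assume that $E$ has a
Weierstrass equation over $\OO_K$ with good reduction $E_0$ at $v$, and that all
endomorphisms of $E_0$ are defined over the residue field. Let $\varpi$ be a
uniformizer of $K_v$ and $\omega$ the invariant differential.

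Choose a finite extension $L/K_v$ such that $\psi$ is defined over $\OO_L/p^n$
and its characteristic polynomial splits in $L$. The scalar by which $\psi$ acts
on $\omega$ is a root of this polynomial modulo $p^n$. Hence there is a ring
embedding $b:\Z[\psi]\to\OO_L$ with
\begin{equation}\label{eq:mult}
\gamma^*\omega\equiv b(\gamma)\,\omega \bmod p^{\lfloor n/2\rfloor}
\qquad(\gamma\in\Z[\psi]).
\end{equation}
The numbers $b(\gamma)$ are integers of an imaginary quadratic field, of complex
absolute value $\sqrt{\deg\gamma}$. No constant below depends on $L$.

By a \emph{presentation} of length $r$ and size $B$ (a positive integer) we mean
an identity
$$1\otimes\psi-\psi\otimes1=\sum_{i=1}^r\gamma_i\otimes\chi_i
\qquad\text{in }\ \Z[\psi]\otimes_{\Z}\End(E_0)$$
in which the $\gamma_i$ span $\Z[\psi]$ over $\Z$, with $\deg\chi_i\le B$ and
$\deg\gamma_i\le e^B$. In any presentation $r\ge2$, the $\chi_i$ are not all
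zero, and $\sum\gamma_i\chi_i=0$ in $\End(E_0)$.

\begin{lemma}\label{lem:det}
Given a presentation of length $r\le5$ and size $B$, either $n\ll B^{21}$, or
$\sum m_i\gamma_i=0$ for some non-zero $\mathbf m\in\Z^r$ with
$|\mathbf m|\ll B^{80}$.
\end{lemma}

The proof uses an interpolation determinant in the manner of
Laurent~\cite{Lau}. Its $p$-adic smallness comes from counting sections on the
infinitesimal neighbourhoods of a curve, a device familiar from algebraization
theorems such as those of~\cite{Bost}.

\medskip

\begin{Proof}
Put $w=r-1$. Let $c_0$ be a large integer, let $c_1$ be an integer that is large
in terms of $c_0$, and set
$$Y=c_1B,\qquad D=Y^{w^2},\qquad T=c_0Y^{w^2+w},\qquad \nu=Y^{w^2+w+1},
\qquad M=(3D)^r .$$
In particular $\nu\ge T$. We suppose that $n\ge6\nu$, and prove the second
alternative.

Let $\LL$ be the exterior tensor product on $E^r$ of the bundles $\OO_E(3(0))$.
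If $U,V$ are the Weierstrass coordinates, put $\xi=-U/V$ and
$\zeta=-1/V\in\OO_K[[\xi]]$. In the usual trivialization at the origin, the
sections of $\OO_E(3D(0))$ have the basis $\xi^a\zeta^{a'}$ with $a\le2$ and
$a+a'\le D$. Taking products gives a basis of $H^0(E^r,\LL^D)$ with $M$
elements.

Write $b_i=b(\gamma_i)$, numbered so that $b_r\ne0$. Parametrize the hyperplane
$W=\{\sum b_iz_i=0\}$ of $\Lie E^r$ by
$$z_i=p^2b_rZ_i\quad(i\le w),\qquad z_r=-p^2(b_1Z_1+\dots+b_wZ_w).$$
Let $\exp$ and $\log$ refer to the formal group of $E$ when applied to power
series. Substituting $\xi_i=\exp z_i$ turns our basis into $M$ power series in
$Z_1,\dots,Z_w$. Their coefficients lie both in $\OO_L$ and in the number field
$K(b(\psi))$. Consider the matrix of their coefficients of total degree less
than $T$.

\medskip

\noindent\emph{The rank.} Suppose that this matrix has rank less than $M$. Then
a non-zero section of $\LL^D$ vanishes at the origin to order $T$ along $W$.
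Philippon's zero estimate~\cite[Th\'eor\`eme~2.1]{Phi} provides an abelian
subvariety $A\ne E^r$ with
$$T^{\dim W/(W\cap\Lie A)}\deg_{\LL}A\ll D^{\,r-\dim A},$$
with a constant independent of $c_0$ and $c_1$. If $\Lie A\not\subset W$ this
says that $T\ll D$. If $A=0$ it says that $T^w\ll D^{w+1}$. Both are false for
large $c_0$. So $0\ne\Lie A\subset W$ and $\deg_{\LL}A\ll D^r$. As $E$ has no
complex multiplication, $A=E\otimes\Xi$ for a primitive sublattice
$\Xi\subset\Z^r$, and $\deg_{\LL}A$ is at least the square of the covolume of
$\Xi$. Minkowski's theorem gives a non-zero $\mathbf m\in\Xi$ with
$|\mathbf m|\ll D^r\ll B^{80}$. Then $\sum m_ib_i=0$, which is the second
alternative.

It remains to show that a non-zero $M\times M$ minor $\Theta$ cannot exist. We
estimate its valuation in two ways.

\medskip

\noindent\emph{The Archimedean estimate.} The invariant derivation preserves
$\OO_K[[\xi]]$, so $T!$ times each entry is an algebraic integer. At each complex
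embedding, $\xi$ and $\zeta$ are holomorphic functions of $z$ bounded by $1$ on
a fixed disc, and $|b_i|\le e^B$. By Cauchy's inequality the conjugates of the
entries are at most $e^{O(TB)}$. Taking the norm of $(T!)^M\Theta$, we find
\begin{equation}\label{eq:upper}
\ord_\varpi\Theta\le c_2MT(B+\log T),
\end{equation}
where $c_2$ does not depend on $c_0$ or $c_1$.

\medskip

\noindent\emph{The $p$-adic estimate.} Put $R=\OO_L/\varpi^\nu$ and
$R_0=\OO_L/\varpi$. Let $e$ be the length of $R_0$, all lengths being taken over
$\OO_L$. Let $G$ be the kernel of
$$E^r_R\longrightarrow E_R,\qquad(P_i)\longmapsto\sum\gamma_iP_i .$$
Since $1$ is an integral combination of the $\gamma_i$, some $b_i$ is a unit. So
this map is smooth, and $G$ is smooth over $R$ of relative dimension $w$.

The series $\exp z_i$ lie in $p^2\OO_L[[Z]]$ and define a point $P$ of $E^r$ with
values in $R[Z]/(Z)^T$. We claim that $P$ lies on $G$. Lift the formal expansion
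of $\gamma_i$ to $\tilde\gamma_i\in\xi\OO_L[[\xi]]$. By (\ref{eq:mult}), the
derivative of $\log\tilde\gamma_i(\xi)-b_i\log\xi$ is divisible by $p^{3\nu}$.
The coefficients of this series in degree less than $T$ are therefore divisible
by $p^{2\nu}$. If $\phi$ is the formal group sum of the
$\tilde\gamma_i(\exp z_i)$, it follows that
$$\log\phi\equiv\sum b_iz_i=0 \mod (p^{2\nu},(Z)^T).$$
Applying $\exp$ gives $\phi\equiv0$ to the same modulus, which proves the claim.

Let $\Gamma$ be the base change to $R_0$ of the image of
$(\chi_i):E_0\to E_0^r$. It is an elliptic curve of degree at most
$3\sum\deg\chi_i\le15B$ with respect to $\LL$. The relation
$\sum\gamma_i\chi_i=0$ holds over $R_0$, because it holds on the special fibre.
Thus $\Gamma$ is a smooth subgroup of $G_{R_0}$. Let $I$ be its ideal in
$G_{R_0}$, and let $J$ be its ideal in $G$. By translation, $I/I^2$ is free of
rank $w-1$ on $\Gamma$, so each $I^k/I^{k+1}=\mathrm{Sym}^k(I/I^2)$ is free.
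Locally, $J$ is generated by $\varpi$ and $w-1$ members of a system of \'etale
coordinates on $G$. Hence the filtration of $\OO_G/J^\nu$ by powers of $\varpi$
has quotients $\OO_{G_{R_0}}/I^{\nu-i}$ for $0\le i<\nu$. Altogether,
$\OO_G/J^\nu$ is a successive extension of $\binom{\nu+w-1}{w}\le\nu^w$ copies of
$\OO_\Gamma$, and
$$\mathrm{length}\ H^0(G,\LL^D/J^\nu\LL^D)\le15\,eBD\nu^w .$$

Modulo $\varpi$ the point $P$ is the origin, which lies on $\Gamma$. So $P$ pulls
$J$ back into $(\varpi)$, and pulls $J^\nu$ back to zero. Evaluation of sections
at $P$ therefore factors through the module whose length we have just bounded.
On the other hand, a square matrix with determinant $\Theta$ has an image of
length at least $e(M\nu-\ord_\varpi\Theta)$ in $R^M$. Since
$D\nu^{w-1}=D^r/Y\le M/Y$, we obtain
\begin{equation}\label{eq:lower}
\ord_\varpi\Theta\ge M\nu\left(1-\frac{15B}{Y}\right)\ge\frac{M\nu}{2}.
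\end{equation}
Comparing (\ref{eq:upper}) with (\ref{eq:lower}) gives
$Y\le2c_0c_2(B+\log c_0+20\log Y)$. This is false when $c_1$ is large.
\end{Proof}

\begin{lemma}\label{lem:endo}
There is an absolute constant $\kappa\ge1$ such that
$n\ll(\log(2\deg\psi))^\kappa$.
\end{lemma}

\begin{Proof}
Fix a basis $\chi_1=1,\dots,\chi_s$ of $\End(E_0)$, where $s\le4$, and write
$\psi=\sum a_i\chi_i$. Then $|a_i|\ll\sqrt{\deg\psi}$, and
$$1\otimes\psi-\psi\otimes1=(a_1-\psi)\otimes1+\sum_{i=2}^sa_i\otimes\chi_i
+1\otimes0$$
is a presentation of length at most $5$ and size $B\ll\log(2\deg\psi)$.

Suppose that the second alternative of Lemma~\ref{lem:det} holds. We may take
$\mathbf m$ to be primitive. It is then the last column of a matrix
$Q\in\mathrm{GL}_r(\Z)$ such that the entries of $Q$ and $Q^{-1}$ are bounded by
a polynomial in $B$. Replace the row $(\gamma_i)$ by $(\gamma_i)Q$ and the column
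$(\chi_i)$ by $Q^{-1}(\chi_i)$. The new $\gamma_r$ is zero, so we get a shorter
presentation whose size is polynomial in $B$. This can happen at most three
times, after which the first alternative applies.
\end{Proof}

\subsection{A bound at every place}

\begin{lemma}\label{lem:point}
For every place $v$, and all distinct $x\in\J$ and $y\in\J\cup\CM$, we have
$$\lambda_v(x,y)\ll(\log2X)^\kappa .$$
\end{lemma}

\begin{Proof}
We may assume that $t=\lambda_v(x,y)\ge t_0$. Let $v$ be finite. The second case
of Lemma~\ref{lem:near} cannot occur, so the two curves are isomorphic modulo
$p^n$ with $n\gg t$. Then $E/H_x$ has an endomorphism $u\notin\Z$ modulo $p^n$ of
degree at most $X^2$. Indeed, for $y\in\CM$ we transport a generator of the
order, and for $y\in\J$ we use Lemma~\ref{lem:nonscalar}. If
$\varphi:E\to E/H_x$ is the quotient map, then $\psi=\hat\varphi u\varphi$ is not
in $\Z$ and has degree at most $X^4$. Apply Lemma~\ref{lem:endo}.

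Let $v$ be infinite, and write $j(E)=j(\tau)$ with $\tau\in\F$. The theorem of
David and Hirata-Kohno~\cite{DHK}, in the form given in~\cite[\S3]{Hab}, states
that $-\log|\tau-\rho|\ll\max\{1,h(\rho)\}$ for imaginary quadratic $\rho$ near
$\tau$. Consequently
\begin{equation}\label{eq:DHK}
|f(\tau)|\ge(2\|f\|)^{-O(1)}
\end{equation}
for each non-zero $f\in\Z[Z]$ of degree at most $2$, where $\|f\|$ is the largest
absolute value of a coefficient.

Take $\tau_1,\tau_2$ as in Lemma~\ref{lem:near}. Then $\tau_1=g\tau$ for an
integer matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
determinant $N(x)$. From $1\ll|c\tau+d|^2=N(x)\im\tau/\im\tau_1$ we get
$|c\tau+d|\ll X^{1/2}$ and $|\tau_1|\ll X$. So the entries of $g$ are
$O(X^{3/2})$.

If $y\in\CM$, let $f_1$ be the minimal polynomial of $\tau_2$ over $\Z$. If
$y\in\J$, the same bounds apply to $\tau_2$. In that case
$\tau_2=(a'\tau_1+b')/(c'\tau_1+d')$ for a non-scalar integer matrix with entries
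$O(X^3)$, and we put $f_1=c'Z^2+(d'-a')Z-b'$. In both cases
$f(Z)=(cZ+d)^2f_1(gZ)$ is non-zero, and
$$\|f\|\le(2X)^{O(1)},\qquad|f(\tau)|\le(2X)^{O(1)}e^{-t/4}.$$
Now (\ref{eq:DHK}) gives $t\ll\log2X$.
\end{Proof}

\section{The number of $j$-invariants in a small disc}

\begin{lemma}\label{lem:lattice}
Let $A,A'$ be elliptic curves over $\OO$, and let $s\in\{3,4\}$. A group of
homomorphisms $A\to A'$ modulo $p^n$ of rank at most $s$ contains
$$O\!\left(N^\eps(1+N^{1/2}p^{-n/6})^{s-2}\right)$$
elements of degree $N$. The constant depends only on $\eps$.
\end{lemma}

\begin{Proof}
Take a Minkowski reduced basis $f_i$, with degrees $a_1\le a_2\le\cdots$. If
$\sum k_if_i$ has degree $N$ then $|k_i|\ll\sqrt{N/a_i}$, so we may discard the
$f_i$ for which $a_i$ is not $O(N)$. Once the $k_i$ with $i\ge3$ are fixed,
completing squares turns the equation for $(k_1,k_2)$ into $U^2+dV^2=k$, with
integers $d>0$ and $k$ of size $(2N)^{O(1)}$. By the divisor bound this has
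$O(N^\eps)$ solutions.

It remains to see that $a_3\gg p^{n/3}$, if $f_3$ exists. Fix invariant
differentials, and let $\beta(f)\in\OO/p^n$ be the scalar by which $f$ acts on
them. The integer $\hat ff'+\hat f'f$ has image
$\beta(\hat f)\beta(f')+\beta(\hat f')\beta(f)$ in $\OO/p^n$. So the Gram matrix
of $f_1,f_2,f_3$ is a sum of two matrices of rank at most one modulo $p^n$. Its
determinant is thus a positive multiple of $p^n$, and it is at most $8a_3^3$.
\end{Proof}

The Archimedean case of the first part of the next lemma is a uniform version
of~\cite[Proposition~2.2]{Sch}.

\begin{lemma}\label{lem:count}
Let $y\in\overline K_v$, $t\ge t_0$ and $N\ge1$, and put
$\delta(N,t)=N^{-1/2}+e^{-t/72}$.
\begin{enumerate}
\item An elliptic curve $A$ over $\overline K_v$ has
$O(N^{1+\eps}\delta(N,t))$ cyclic subgroups $H$ of order $N$ with
$\lambda_v(j(A/H),y)\ge t$.
\item There are $O(N^{1/2+\eps}\delta(N,t))$ singular moduli $x$ with $N(x)=N$
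and $\lambda_v(x,y)\ge t$.
\end{enumerate}
The constants depend only on $v$ and $\eps$.
\end{lemma}

\begin{Proof}
Let $v$ be finite and $y\notin\OO$. No singular modulus is counted. If some $H$
is counted, then $A$ is a Tate curve and so has no complex multiplication.
Distinct $H$ then give distinct invariants, and at most one is counted, by the
remark after Lemma~\ref{lem:near}.

Let $v$ be finite and $y=j(A')\in\OO$, and take $n$ as in Lemma~\ref{lem:near}.
Then $p^{-n/6}\ll e^{-t/72}$. Each $H$ that is counted gives a homomorphism
$A\to A/H\simeq A'$ modulo $p^n$ of degree $N$. By (\ref{eq:torsion}) this
homomorphism determines $H$, so Lemma~\ref{lem:lattice} with $s=4$ gives the
first claim. Each $x$ that is counted gives an endomorphism $u$ of $A'$ modulo
$p^n$ with discriminant $-N$ and trace $0$ or $1$, according to the parity of
$N$. By Lemma~\ref{lem:lift}, a given $u$ arises from at most two $x$. The
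element $2u-\mathrm{tr}\,u$ has trace zero and degree $N$, so the second claim
follows with $s=3$.

Let $v$ be infinite. Put $\eta=e^{-t/4}$, and write $y=j(\tau_2)$ and
$j(A)=j(z)$ with $\tau_2,z\in\F$. Let $s=\im z$. For the first claim it is enough
to count integer matrices
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $N$
with $|gz-\tau_2|\le\eta$. Those with $c=0$ number $O(N^\eps(1+\eta N))$. Now
let $c\ne0$, and let $k=\gcd(c,d)$, a divisor of $N$. The quantity
$$(c\re z+d)^2+c^2s^2=Ns/\im gz$$
is $O(Ns)$, and lies in a fixed interval of length $O(\eta Ns)$. This leaves
$O(\sqrt{N/s}/k)$ values of $c$, and then $O(1+\sqrt{\eta Ns}/k)$ values of $d$.
For given $(c,d)$ the possible points $gz$ differ by multiples of $1/k$, which
leaves $O(1+\eta k)$ matrices. Summing over $k$ gives
$O(N^\eps(\sqrt N+N\sqrt\eta))$, as required.

For the second claim, $x=j(\tau_1)$ with $|\tau_1-\tau_2|\le\eta$ and
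$\tau_1=(-b+i\sqrt N)/2a$, where $4a$ divides $b^2+N$. Since
$b=-\sqrt N\re\tau_1/\im\tau_1$, there are $O(1+\eta\sqrt N)$ values of $b$, all
of size $O(\sqrt N)$. Each allows $O(N^\eps)$ values of $a$.
\end{Proof}

\section{The finiteness of $S$-unit differences}

Fix a place $v$. For a pair $(x,y)$, let $\pi(t)$ be the proportion of its
conjugates at which $\lambda_v\ge t$. We shall show, for distinct $x\in\J$ and
$y\in\J\cup\CM$, that
\begin{equation}\label{eq:goal}
\text{for each $0<\sigma<1$ there is a $\sigma'>0$ with }\
\pi(\sigma\log X)\ll_\sigma X^{-\sigma'} .
\end{equation}
Let $\mathcal G$ be the image of $\Gal(\Qbar/K)$ acting on the torsion of $E$. By
Serre's theorem~\cite{Ser}, $\mathcal G$ is open in $\mathrm{GL}_2(\hat\Z)$. In
particular $[K(x):K]\gg N(x)$ for $x\in\J$.

\subsection{$y\in\CM$}

The field $K(y)$ lies in a metabelian extension of $K$. So the image of
$\Gal(\Qbar/K(y))$ contains the second closed commutator subgroup of
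$\mathcal G$. This is an open subgroup of $\mathrm{SL}_2(\hat\Z)$, independent of
$y$. Now $\mathrm{SL}_2(\hat\Z)$ permutes the cyclic subgroups of order $N(x)$
transitively, and their number is at least $N(x)$ and at least $[K(x):K]$.
Therefore
$$[K(x,y):K(y)]\gg N(x),\qquad
[K(x,y):K(x)]\gg[K(y):K]\gg N(y)^{1/2-\eps},$$
the last step being Siegel's bound for class numbers.

If $X=N(x)$, sort the conjugates of $(x,y)$ by their second coordinate and apply
the first part of Lemma~\ref{lem:count}. If $X=N(y)$, sort them by their first
coordinate and apply the second part. Either way $\pi(t)\ll X^\eps\delta(X,t)$
for $t\ge t_0$, and (\ref{eq:goal}) follows.

\subsection{$y\in\J$}

By symmetry we may assume that $X=N(x)$. Let $H_0=H_x\cap H_y$ have order $N_0$,
and put $N_1=X/N_0$. The cyclic isogeny joining $E/H_x$ to $E/H_y$ has degree
$m$ with $1<m\le N_1^2$. We give two bounds for $\pi(t)$, the first useful when
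$N_1$ is large and the second when it is small.

\begin{lemma}\label{lem:far}
For $t\ge t_0$ we have $\pi(t)\ll N_1^\eps\,\delta(N_1,t)$.
\end{lemma}

\begin{Proof}
There is a basis $e_1,e_2$ of the Tate module of $E$ over $\hat\Z$ with
$$H_y=\langle e_1/N(y)\rangle,\qquad H_x=\langle(e_1+N_0e_2)/X\rangle .$$
To see this at a prime $\ell$, choose primitive vectors $e_1$ and $f$ defining
$H_y$ and $H_x$. They may be changed modulo $N(y)$ and $X$ respectively, so we
can arrange that $\ord_\ell\det(e_1,f)=\ord_\ell N_0$. After scaling $f$ by a
unit, $e_2=(f-e_1)/N_0$ completes the basis.

The matrices $\mathrm{diag}(1,u)$ with $u\in\hat\Z^\times$ fix $H_y$, and move
$H_x$ through $\#(\Z/N_1\Z)^\times$ subgroups. Those lying in $\mathcal G$ form a
subgroup of index at most $[\mathrm{GL}_2(\hat\Z):\mathcal G]$. Hence
$[K(x,y):K(y)]\gg N_1^{1-\eps}$.

Sort the conjugates $(x',y')$ of $(x,y)$ by their second coordinate. Given $y'$,
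every $H_{x'}$ contains the subgroup $H_0'$ of order $N_0$ in $H_{y'}$. So the
$x'$ come from distinct cyclic subgroups of order $N_1$ of the single curve
$E/H_0'$. Apply Lemma~\ref{lem:count} to this curve.
\end{Proof}

\begin{lemma}\label{lem:close}
There is a constant $c_3$ such that, for $t\ge c_3\log m$,
$$\pi(t)\ll m^2X^\eps\,\delta(X,t/24).$$
\end{lemma}

\begin{Proof}
Let $(x',y')$ be a conjugate with $\lambda_v(x',y')\ge t$. We claim that, if
$c_3$ is large enough, there is a $z\in\CM$ with $N(z)\le4m$ and
$\lambda_v(x',z)\ge t/24$.

If $v$ is finite, Lemmas~\ref{lem:near} and~\ref{lem:nonscalar} give an
endomorphism $u\notin\Z$ of $E/H_{x'}$ modulo $p^n$ of degree $m$. Its
discriminant lies in $[-4m,0)$. Lemma~\ref{lem:lift} gives $z$ with
$$\lambda_v(x',z)\ge t/12-\log p-\log4m\ge t/24 .$$

If $v$ is infinite, take $\tau_1,\tau_2$ as in Lemma~\ref{lem:near}. Then
$\tau_2=(a\tau_1+b)/(c\tau_1+d)$ for a primitive integer matrix of determinant
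$m$, and $|c\tau_1+d|^2=m\im\tau_1/\im\tau_2\le2m$. The non-zero polynomial
$f=cZ^2+(d-a)Z-b$ satisfies
$$|f(\tau_1)|=|c\tau_1+d|\,|\tau_1-\tau_2|\le e^{-t/5}.$$
So $f$ has a root $\rho$ with $|\tau_1-\rho|\le e^{-t/10}$. This root is not
real, and so the discriminant $(a+d)^2-4m$ of $f$ lies in $[-4m,0)$. Take
$z=j(\rho)$. Since $|j'|\ll\max\{1,|j|\}$ on $\im\tau\ge1/4$, we have
$\lambda_v(x',z)\ge t/10-O(1)\ge t/24$.

This proves the claim. There are $O(m^2)$ possible $z$. For each of them,
Lemma~\ref{lem:count} allows $O(X^{1+\eps}\delta(X,t/24))$ values of $x'$, out of
$[K(x):K]\gg X$.
\end{Proof}

Now let $t=\sigma\log X$ and $\theta=\sigma/\max\{2c_3,10^4\}$. If
$N_1\ge X^\theta$, then (\ref{eq:goal}) follows from Lemma~\ref{lem:far}.
Otherwise $m\le X^{2\theta}$, so Lemma~\ref{lem:close} applies and gives
$\pi(t)\ll X^{4\theta+\eps-\sigma/1728}$. Since $4\theta\le\sigma/2500$, we
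obtain (\ref{eq:goal}) in this case too.

\medskip

We can now draw the conclusions.

\begin{theorem}\label{thm:local}
Let $v$ be a place of $K$. As $X\to\infty$ over pairs of distinct numbers
$x\in\J$ and $y\in\J\cup\CM$,
$$\Lambda_v(x,y)=o(\log X),\qquad\text{and hence}\qquad
\Lambda_v(x,y)=o\bigl(h(1:x:y)\bigr).$$
\end{theorem}

\begin{Proof}
Conjugation preserves $\J$, $\CM$ and $N$. So Lemma~\ref{lem:point} and
(\ref{eq:goal}) give
$$-\log2\le\Lambda_v(x,y)\le\sigma\log X+O_\sigma\bigl(X^{-\sigma'}
(\log2X)^\kappa\bigr)$$
for every $0<\sigma<1$. The second assertion follows from (\ref{eq:height}).
\end{Proof}

\begin{theorem}\label{thm:main}
Let $S$ be a finite set of primes. There are only finitely many pairs $x\in\J$,
$y\in\J\cup\CM$ such that $x-y$ is an $S$-unit.
\end{theorem}

\begin{Proof}
By Lemma~\ref{lem:crit} and Theorem~\ref{thm:local}, $X$ is bounded on such
pairs.
\end{Proof}

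Thus, with finitely many exceptional pairs, any two curves isogenous to $E$ have
geometrically isomorphic good reductions at some prime not above $S$. For
$y\in\CM$ our use of Siegel's bound makes the result ineffective.

\section{An arbitrary algebraic number}

Let $\alpha$ be any algebraic number, and enlarge $K$ so that $\alpha\in K$. If
$\alpha\notin\J\cup\CM$, then an element of $\J$ close to $\alpha$ gives a
homomorphism modulo $p^n$ between two unrelated curves. The scalar by which this
acts on differentials satisfies no quadratic equation that we know of, so we have
no substitute for (\ref{eq:mult}). There is a similar obstacle at infinite
places. We therefore do not prove finiteness in this case. However, two elements
of $\J$ that are close to $\alpha$ are close to each other, and this gives a
strong gap principle. Let $\log^*X$ be the number of times that the logarithm
must be applied to $X$ to reach a number at most $1$.

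\begin{theorem}\label{thm:alpha}
Let $S$ be a finite set of primes, and let $X\ge2$. The $x\in\J$ with $N(x)\le X$
for which $x-\alpha$ is an $S$-unit form $O(\log^*X)$ orbits under
$\Gal(\Qbar/K)$. The constant depends on $E$, $K$, $\alpha$ and $S$.
\end{theorem}

\begin{Proof}
Let $x$ be such a number, with $N=N(x)$ large. By Lemma~\ref{lem:crit} we have
$\Lambda_v(x,\alpha)\ge c\log N$ for some $v\in\Sigma$. By
Lemma~\ref{lem:count}, the proportion of conjugates with
$\lambda_v\ge\frac c2\log N$ is at most $N^{-\sigma}$, for a fixed $\sigma>0$. So
after replacing $x$ by a conjugate we may assume that
$\lambda_v(x,\alpha)\ge N^\sigma$.

Let $x$ and $x'$ be the representatives so chosen in two different orbits with
the same $v$, and suppose that $N(x)\le N(x')$. The triangle inequality and
Lemma~\ref{lem:point} give
$$N(x)^\sigma-O(1)\le\lambda_v(x,x')\ll(\log2N(x'))^\kappa .$$
Hence $N(x')\ge\exp(N(x)^{\sigma/2\kappa})$ once $N(x)$ is large. If the orbits
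belonging to $v$ are listed by increasing $N$, two steps along the list therefore
take a large $N$ beyond $e^N$. As $\Sigma$ is finite, the theorem follows.
\end{Proof}

\end{document}
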